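\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{construction}{Construction}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Pic}{Pic}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}

\begin{document}

\title[The Picard group of the stack of pointed cyclic covers]{The Picard group of the stack of pointed smooth cyclic covers via the theorem of the cube}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Landi's theorem on the integral Picard group of the stack $\cH_{r,g,n}$ of $n$-pointed smooth uniform cyclic covers of the projective line, of degree $r$ and genus $g$. The theorem of the cube reduces the search for generators to $n\leq3$, where it is settled by Lagrange interpolation, and one test curve computation gives all the relations. The proof works over every field of characteristic not dividing $2r$, and it shows how the rank depends on the roots of unity in that field. It covers in particular the stack $\cH_{g,n}$ of pointed hyperelliptic curves, and hence $\cM_{2,n}$.
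\end{abstract}

\maketitle

\section{Introduction}

We work over a field $k$. As usual, $\cM_{g,n}$ is the stack of smooth curves of genus $g$ with $n$ distinct marked points, and $\cH_{g,n}\subset\cM_{g,n}$ is the hyperelliptic locus. In the following account of earlier results the reader may take $k=\mathbb{C}$.

The study of line bundles on stacks of curves began with Mumford's computation $\Pic(\cM_{1,1})\simeq\ZZ/12\ZZ$ in~\cite{Mum65}. For $g\geq3$, the group $\Pic(\cM_{g,n})$ is known from the work of Harer~\cite{Har83} and of Arbarello and Cornalba~\cite{AC87}. In genus 2, Vistoli~\cite{Vis98} obtained $\Pic(\cM_2)\simeq\ZZ/10\ZZ$ from a presentation of $\cM_2$ as a quotient of a space of binary forms. Arsie and Vistoli~\cite{AV04} carried this method over to smooth uniform cyclic covers of projective spaces, which include hyperelliptic curves of every genus.

With marked points, Scavia~\cite{Sca20} proved by transcendental means that $\Pic(\cH_{g,n})$ has rank $n$. For $n\leq2g+6$ there is an algebraic proof by Canning and H.~Larson~\cite{CL22}. Pernice~\cite{Per22} found the integral Picard group for $n=1$, and Edidin and Hu~\cite{EH21} computed the classes of several natural divisors. The general case was settled by Landi~\cite{Lan23}, who treated cyclic covers of any degree with any number of marked points, and later applied the result to Chow rings~\cite{Lan24}. His is the only proof of the general statement that we know of. Our purpose is to give a simpler one.

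Fix integers $r\geq2$, $g\geq2$ and $n\geq0$ such that
\[
d:=\frac{2g-2+2r}{r(r-1)}
\]
is an integer. Following~\cite{Lan23}, we write $\cH_{r,g,n}$ for the $k$-stack of smooth uniform cyclic covers $C\to P\to S$ of degree $r$, in the sense of~\cite[Definitions 2.1, 2.3, 2.4]{AV04}, equipped with $n$ disjoint sections of $C\to S$. Here $P\to S$ is a Brauer--Severi scheme of relative dimension 1, and $C\to S$ has genus $g$. We set $\cH_{r,g}:=\cH_{r,g,0}$.

\begin{theorem}\label{thm:main}
Assume that the characteristic of $k$ does not divide $2r$. Let $s$ be the number of irreducible factors of $T^r-1$ in $k[T]$, so that $s=r$ if $k$ contains a primitive $r$-th root of unity.
\begin{itemize}
\item For $d$ even, $\Pic(\cH_{r,g,n})\simeq\ZZ^{(s-2)\binom n2+n}\oplus\ZZ/2r(rd-1)\ZZ$.
\item For $d$ odd, $\Pic(\cH_{r,g,n})\simeq\ZZ^{(s-2)\binom n2+n}\oplus\ZZ/r(rd-1)\ZZ$.
\end{itemize}
In both cases, pullback identifies $\Pic(\cH_{r,g})$ with the torsion subgroup.
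\end{theorem}

\begin{remark}
For $s=r$ and characteristic not dividing $2rd$, this is~\cite[Theorem 1.1]{Lan23}. The condition $s=r$ is not written in that statement, but it is implicit in the proof, which starts from a generator of $\mu_r$ acting on the universal curve. By Theorem~\ref{thm:main}, the condition is needed as soon as $n\geq2$. For example, if $r=3$ and $n=2$, the rank is 3 over $\mathbb{C}$ and 2 over $\mathbb{Q}$.
\end{remark}

For hyperelliptic curves we have $r=s=2$ and $d=g+1$.

\begin{corollary}
In characteristic different from $2$, the group $\Pic(\cH_{g,n})$ is isomorphic to $\ZZ^n\oplus\ZZ/(8g+4)\ZZ$ for $g$ odd, and to $\ZZ^n\oplus\ZZ/(4g+2)\ZZ$ for $g$ even.
\end{corollary}

The case $g=2$ gives the next statement, which is also contained in the work of Fringuelli and Viviani~\cite[Theorem B]{FV20}.

\begin{corollary}
In characteristic different from $2$, $\Pic(\cM_{2,n})\simeq\ZZ^n\oplus\ZZ/10\ZZ$.
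\end{corollary}

\subsection*{The general idea.}
Landi removes from $\cH_{r,g,n}$ the divisors where two marked points have the same image in $P$, and computes the Picard group of what is left. For $n\leq rd+1$ he solves for the coefficients of the equation of the cover, as Pernice did for $n=1$, and proves that the discriminant remains irreducible in the new coordinates. For larger $n$ he applies the Grothendieck--Lefschetz theorem to a family of complete intersections. Restoring the divisors then requires a computation of units and the solution of an extension problem, which does not split when $d$ is odd and $n\geq3$.

We keep Landi's divisors, but we let the marked points collide and we do not divide by changes of coordinates. That is, we work on the $n$-fold fibered power $X_n$ of the curve $t^r=f(x,y)$ over the space of squarefree binary forms $f$. This has two advantages.

First, the point $p_1$ can serve as a base point for the theorem of the cube in the variables $p_2,p_3,p_4$. Hence, for $n\geq4$, every class in $\Pic(X_n)$ is a sum of pullbacks from $X_{n-1}$. We therefore need to solve for the coefficients of $f$ only when $n\leq3$, and only in order to find generators. The relations can be read off on a single fiber, and $\Pic(X_n)$ turns out to be free.

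Second, we obtain an exact sequence
\begin{equation}\label{eq:main}
0\longrightarrow\Pic(\cH_{r,g})\longrightarrow\Pic(\cH_{r,g,n})\longrightarrow\Pic(X_n)/\langle\text{diagonals}\rangle
\end{equation}
in which the last group is free and the last map has finite cokernel. The torsion now sits on the left, so there is no extension problem. The discriminant and the parity of $d$ enter only for $n=0$.

The divisors $Z^\theta_{ij}$ below and the relations they satisfy come from~\cite[Section 2]{Lan23}. Lemma~\ref{lem:small} is a variant of the parametrizations in~\cite{Per22,EH22,Lan23}, and test curves are used for related purposes in~\cite{EH21} and~\cite[Section 5]{Lan23}. Describing line bundles on a power of a curve by the theorem of the cube is classical. Our contribution is its application to this problem, together with the use of~\eqref{eq:main}.

\subsection*{The structure of the paper.}
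Section~\ref{sec:description} introduces $X_n$ and its divisors, and states the results that we quote. In Section~\ref{sec:Xn} we find a basis of $\Pic(X_n)$. In Section~\ref{sec:final} we recall the computation for $n=0$, establish~\eqref{eq:main} and prove Theorem~\ref{thm:main}.

\section{Description of $X_n$ and $Z_{ij}^\theta$}\label{sec:description}

From now on the characteristic of $k$ does not divide $2r$, and Picard groups are written additively. Put $m:=rd$. Since $(r-1)m=2g-2+2r$, we have $m\geq3$.

\subsection{Description of $X_n$}
Let $\Aff(m)$ be the affine space of binary forms of degree $m$, and let $U\subset\Aff(m)$ be the open subscheme where the discriminant does not vanish. Let $X\to\PP^1\times U$ be the cyclic cover defined by
\[
t^r=f(x,y)
\]
in the total space of $\cO(d)$, with $\mu_r$ acting by multiplication on $t$. Then $X\to U$ is a smooth projective family of geometrically connected curves of genus $g$. By~\cite[Theorem 4.1 and Corollary 4.2]{AV04}, which hold over $\ZZ$, the morphism $U\to\cH_{r,g}$ classifying this family induces an isomorphism
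\begin{equation}\label{eq:AV}
[U/G]\simeq\cH_{r,g},\qquad G:=\mathrm{GL}_2/\mu_d,\qquad A\cdot f:=f\circ A^{-1},
\end{equation}
where $\mu_d$ is embedded in $\mathrm{GL}_2$ by scalar matrices. In particular, $U\to\cH_{r,g}$ is smooth and surjective.

Let $\cC\to\cP\to\cH_{r,g}$ be the universal cover, and let $\cC^n$ be the $n$-fold fibered power of $\cC$ over $\cH_{r,g}$. By definition, $\cH_{r,g,n}$ is the complement in $\cC^n$ of the diagonals $\Delta_{ij}$, $i<j$. Set
\[
X_n:=\cC^n\times_{\cH_{r,g}}U=X\times_U\dots\times_UX,
\]
so that $X_0=U$ and $\cC^n=[X_n/G]$. This is a smooth geometrically integral variety. We write its points as $(f;p_1,\dots,p_n)$, and we let $u_i\colon X_n\to\PP^1$ be the map that takes the image of $p_i$.

\subsection{Description of $Z_{ij}^\theta$}
We will generate $\Pic(X_n)$ by the following classes.

\begin{construction}
Put $h_i:=u_i^*\cO(1)$. Let $\Theta$ be the set of Galois orbits in $\mu_r(k^{\mathrm{sep}})$. It has $s\geq2$ elements, one of which is $\{1\}$. If $k$ contains a primitive $r$-th root of unity, then $\Theta$ is just $\mu_r(k)$.

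Let $i<j$ and $\xi\in\mu_r(k^{\mathrm{sep}})$. Over $k^{\mathrm{sep}}$, the locus
\[
Z_{ij}^\xi:=\{p_j=\xi p_i\}
\]
is the image of a section of the map $X_n\to X_{n-1}$ that forgets $p_j$, so it is a prime divisor. For $\theta\in\Theta$, the sum $\sum_{\xi\in\theta}Z_{ij}^\xi$ descends to a prime divisor $Z_{ij}^\theta$ of $X_n$. The same definition gives a divisor on $\cC^n$ whose pullback is $Z_{ij}^\theta$; for $\theta=\{1\}$ it is $\Delta_{ij}$.
\end{construction}

\begin{lemma}\label{lem:relation}
For $i<j$, the pullback of the diagonal of $\PP^1\times\PP^1$ under $(u_i,u_j)$ is the divisor $\sum_\theta Z_{ij}^\theta$. Consequently,
\begin{equation}\label{eq:relation}
\sum_{\theta\in\Theta}[Z_{ij}^\theta]=h_i+h_j\quad\text{in }\Pic(X_n).
\end{equation}
\end{lemma}

\begin{proof}
The two divisors have the same support, because $\mu_r$ acts transitively on the geometric fibers of the cover. The multiplicities are 1, because $X_n\to(\PP^1)^n\times U$ is \'etale wherever none of the $p_l$ is a ramification point, and in particular at the generic point of each $Z_{ij}^\theta$. Finally, the diagonal has class $\cO(1,1)$.
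\end{proof}

\subsection{Three standard facts}
Apart from~\eqref{eq:AV}, we rely on the following general results on line bundles.

\emph{Excision.} Let $Y$ be a smooth variety, or the quotient stack of one by a linear algebraic group. If $V\subset Y$ is the complement of prime divisors $D_1,\dots,D_l$, then $\Pic(V)=\Pic(Y)/\langle[D_1],\dots,[D_l]\rangle$. See~\cite[Section II.6]{Har77} and~\cite{EG98}.

\emph{Seesaw principle.} Let $q\colon Y\to S$ be a smooth projective morphism of smooth varieties, with geometrically connected fibers. Then $q_*\cO_Y=\cO_S$, and a line bundle on $Y$ that is trivial on every geometric fiber is a pullback from $S$. See~\cite[\S5]{Mum70} and~\cite[Section III.12]{Har77}.

\emph{Theorem of the cube.} Let $C$ be a smooth connected projective curve over an algebraically closed field, and let $p\in C$ be a closed point. A line bundle on $C^3$ that is trivial on $\{p\}\times C\times C$, on $C\times\{p\}\times C$ and on $C\times C\times\{p\}$ is trivial. See~\cite[\S10]{Mum70}.

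\section{Computation of $\Pic(X_n)$}\label{sec:Xn}

\subsection{Generators for $n\leq3$}

\begin{lemma}\label{lem:small}
For $n\leq3$, the classes $h_i$ and $[Z_{ij}^\theta]$ generate $\Pic(X_n)$.
\end{lemma}

\begin{proof}
Let $\infty=[1:0]$. The divisor $u_1^{-1}(\infty)\subset X_1$ is the subscheme of $U\times\Aff^1$ given by $t^r=f(1,0)$. Eliminating the coefficient $f(1,0)$ shows that it is open in an affine space, hence integral. The projections $X_n\to X_1$ are smooth with geometrically connected fibers, so each $u_i^{-1}(\infty)\subset X_n$ is a prime divisor. Its class is $h_i$.

Let $V\subset X_n$ be the complement of all the $u_i^{-1}(\infty)$ and all the $Z_{ij}^\theta$. By excision, it is enough to show that $\Pic(V)=0$. By Lemma~\ref{lem:relation},
\[
V=\{(f,x_1,\dots,x_n,t_1,\dots,t_n)\in U\times\Aff^{2n}\ :\ x_i\neq x_j\text{ for }i\neq j,\ \ f(x_i,1)=t_i^r\}.
\]
By Lagrange interpolation, the equations $f(x_i,1)=t_i^r$ say exactly that
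\[
f(x,1)=\sum_{i=1}^nt_i^r\prod_{j\neq i}\frac{x-x_j}{x_i-x_j}+Q(x)\prod_{i=1}^n(x-x_i)
\]
for a polynomial $Q$ of degree at most $m-n$, namely the quotient of $f(x,1)$ by $\prod_i(x-x_i)$. Thus the coefficients of $Q$, the $x_i$ and the $t_i$ identify $V$ with an open subscheme of $\Aff^{m-n+1}\times\Aff^{2n}$, and $\Pic(V)=0$.
\end{proof}

\subsection{Generators for $n\geq4$}

\begin{proposition}\label{prop:generators}
For every $n$, the classes $h_i$ and $[Z_{ij}^\theta]$ generate $\Pic(X_n)$.
\end{proposition}

\begin{proof}
A map $X_n\to X_{n-1}$ that forgets a point pulls these classes back to classes of the same kind. By Lemma~\ref{lem:small} and induction, it suffices to show that for $n\geq4$ every $L\in\Pic(X_n)$ is a sum of pullbacks along such maps.

For $j=2,3,4$, let $e_j\colon X_n\to X_n$ be the morphism that replaces $p_j$ by $p_1$. The $e_j$ commute and satisfy $e_j\circ e_j=e_j$. Therefore the class
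\[
M:=(1-e_2^*)(1-e_3^*)(1-e_4^*)L
\]
satisfies $e_j^*M=0$. As $e_j$ is the identity on $\{p_j=p_1\}$, the restriction of $M$ to each of these three loci is trivial.

Consider the map $X_n\to X_{n-3}$ that forgets $p_2,p_3,p_4$. A geometric fiber is the cube $C^3$ of a curve with a marked point $p_1$, and the three loci cut out its three faces through $(p_1,p_1,p_1)$. By the theorem of the cube, $M$ is trivial on every geometric fiber. By the seesaw principle, $M$ is a pullback from $X_{n-3}$, and hence from $X_{n-1}$.

On the other hand, expanding the product writes $L-M$ as a sum of classes of the form $e_j^*L'$. Each of them is a pullback from $X_{n-1}$, because $e_j$ factors through the map that forgets $p_j$.
\end{proof}

\subsection{Relations}

\begin{proposition}\label{prop:basis}
All relations among the classes $h_i$ and $[Z_{ij}^\theta]$ follow from~\eqref{eq:relation}. Hence, if we fix an orbit $\theta_0\neq\{1\}$, the group $\Pic(X_n)$ is free with basis
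\[
\{h_i\}_{1\leq i\leq n}\cup\{[Z_{ij}^\theta]\}_{i<j,\ \theta\neq\theta_0}.
\]
\end{proposition}

\begin{proof}
Suppose that
\[
D:=\sum_lb_lh_l+\sum_{i<j}\sum_\theta a_{ij}^\theta[Z_{ij}^\theta]=0,
\]
and put $a_{ij}^\xi:=a_{ij}^\theta$ for $\xi\in\theta$. We restrict $D$ to a geometric fiber $C^n$ of $X_n\to U$. Fix $i<j$ and a point $p\in C$. For each $r$-th root of unity $\xi$, let $\gamma_\xi\colon C\to C^n$ send $c$ to the tuple with $c$ in position $i$, with $\xi c$ in position $j$, and with $p$ elsewhere.

If $\eta\neq\xi$, then $\gamma_\xi^*Z_{ij}^\eta$ is the divisor $(\xi-\eta)t=0$, which has degree $m$. The degree of $\gamma_\xi^*[Z_{ij}^\xi]$ is the self-intersection of the diagonal of $C\times C$, that is, $2-2g$.

Every other term of $D$ is a pullback along a projection $\pi\colon C^n\to C^{n-1}$ that forgets either $p_j$ or $p_i$. In the first case $\pi\circ\gamma_\xi=\pi\circ\gamma_1$, and in the second $\pi\circ\gamma_\xi=\pi\circ\gamma_1\circ\xi$. So the total degree $N$ of these terms along $\gamma_\xi$ does not depend on $\xi$. We obtain
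\[
0=\deg\gamma_\xi^*D=N+m\sum_\eta a_{ij}^\eta-(m+2g-2)\,a_{ij}^\xi .
\]
Since $m+2g-2>0$, the coefficient $a_{ij}^\xi$ is independent of $\xi$.

This holds for every pair $i<j$. After subtracting multiples of the relations~\eqref{eq:relation}, we may therefore assume that all the $a_{ij}^\theta$ vanish. Then $D$ has degree $rb_l$ on the $l$-th factor of $C^n$, so all the $b_l$ vanish too. The basis is obtained from Proposition~\ref{prop:generators} by using~\eqref{eq:relation} to eliminate the classes $[Z_{ij}^{\theta_0}]$.
\end{proof}

\section{Computation of $\Pic(\cH_{r,g,n})$}\label{sec:final}

\subsection{The case $n=0$}
This case is due to Arsie and Vistoli~\cite[Theorem 5.1]{AV04}. We recall their argument, which for binary forms does not require $d$ to be invertible in $k$.

\begin{lemma}\label{lem:unpointed}
The group $\Pic(\cH_{r,g})$ is cyclic of order $\gcd(2,d)\,r(rd-1)$.
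\end{lemma}

\begin{proof}
The Picard group of $[\Aff(m)/G]$ is the character group of $G$, as it is for any representation~\cite{EG98}. A character $\det^a$ of $\mathrm{GL}_2$ is trivial on $\mu_d$ if and only if $d$ divides $2a$. So this group is generated by $\det^{d/\gcd(2,d)}$.

The discriminant is irreducible, by the following classical argument over $\overline{k}$. Its zero set is the image of $\Aff(1)\times\Aff(m-2)$ under $(\ell,w)\mapsto\ell^2w$, so up to a scalar it is a power of an irreducible polynomial. If $w$ is squarefree and $w(0,1)\neq0$, then
\[
\operatorname{disc}\bigl((x^2-\varepsilon y^2)w\bigr)=4\varepsilon\operatorname{disc}(w)\operatorname{Res}(x^2-\varepsilon y^2,w)^2
\]
has a simple zero at $\varepsilon=0$, so the exponent is 1.

The discriminant is a semi-invariant of degree $2(m-1)$. Looking at scalar matrices, we see that its character is $\det^{\pm m(m-1)}$. By~\eqref{eq:AV} and excision, $\Pic(\cH_{r,g})$ is cyclic of order $m(m-1)\gcd(2,d)/d$.
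\end{proof}

\subsection{Reconstruction of $\Pic(\cH_{r,g,n})$}

\begin{lemma}\label{lem:comparison}
The pullback maps form an exact sequence
\[
0\longrightarrow\Pic(\cH_{r,g})\longrightarrow\Pic(\cC^n)\overset{\rho}{\longrightarrow}\Pic(X_n),
\]
and $\rho$ has finite cokernel.
\end{lemma}

\begin{proof}
Let $q\colon\cC^n\to\cH_{r,g}$ be the projection. Its base change along the smooth cover $U\to\cH_{r,g}$ is $X_n\to U$, and $q_*$ commutes with this base change. Hence $q_*\cO=\cO$, and $q^*$ is injective by the projection formula. The composite $\rho\circ q^*$ vanishes because it factors through $\Pic(U)=0$.

Conversely, let $L$ be a line bundle on $\cC^n$ that is trivial on $X_n$. Then $q_*L$ is invertible and $q^*q_*L\to L$ is an isomorphism, since both assertions hold after base change to $U$. This proves exactness.

The image of $\rho$ contains every $[Z_{ij}^\theta]$, by construction. It also contains $2h_i$, which comes from the relative tangent bundle of $\cP\to\cH_{r,g}$ through the $i$-th map $\cC^n\to\cP$. By Proposition~\ref{prop:generators}, the cokernel is finite.
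\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\Lambda\subset\Pic(\cC^n)$ be the subgroup generated by the classes $[\Delta_{ij}]$. By excision, $\Pic(\cH_{r,g,n})=\Pic(\cC^n)/\Lambda$. The $\binom n2$ classes $\rho[\Delta_{ij}]=[Z_{ij}^{\{1\}}]$ belong to the basis of Proposition~\ref{prop:basis}, which has $(s-1)\binom n2+n$ elements. Thus $\rho$ is injective on $\Lambda$, and $\Pic(X_n)/\rho(\Lambda)$ is free of rank $(s-2)\binom n2+n$.

Dividing the sequence of Lemma~\ref{lem:comparison} by $\Lambda\simeq\rho(\Lambda)$, we obtain the exact sequence~\eqref{eq:main}, in the form
\[
0\longrightarrow\Pic(\cH_{r,g})\longrightarrow\Pic(\cH_{r,g,n})\longrightarrow\ZZ^{(s-2)\binom n2+n}.
\]
The image of the last map has finite index, so it is free of the same rank. Therefore
\[
\Pic(\cH_{r,g,n})\simeq\ZZ^{(s-2)\binom n2+n}\oplus\Pic(\cH_{r,g}),
\]
and Lemma~\ref{lem:unpointed} completes the proof.
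\end{proof}

\end{document}
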